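# Plane wakes that never become laminar: from time periodic to quasi-periodic flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional Navier–Stokes equations in an exterior domain, with velocity $\mathbf e_1=(1,0)$ at infinity. The known results on stationary and time periodic flows show that, far downstream, they approach a universal Gaussian wake determined by the drag. We prove that this fails for flows with two independent frequencies. For every sufficiently large drag we construct smooth quasi-periodic solutions whose oscillations decay at the same rate as the wake, and whose mean profile does not become Gaussian. Their asymptote is a discretely self-similar solution of the unforced equations, in which each generation of waves creates the next, longer one.

Every symmetric physically reasonable stationary flow with large drag is turned into such a flow by an arbitrarily small, compactly supported force. We also determine the least amplitude at which a symmetric cascade can sustain itself. It is $e^{-(\Gamma+o(1))R}$, where $\sqrt{2\pi}R$ is the drag and $\Gamma$ is the integrated Rayleigh growth rate of the Gaussian profile.

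## 1 Introduction

This paper concerns the equations

$$\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u=\Delta\mathbf u-\nabla p,\qquad \nabla\cdot\mathbf u=0,\qquad \lim_{r\to\infty}\mathbf u=\mathbf e_1, \tag{1.1}$$

outside a bounded subset of the $(x,y)$-plane, where $r=\sqrt{x^2+y^2}$. For stationary flows the behavior as $x\to\infty$ is classical [13, 6] (see also [16, 9]):

$$\mathbf u=\mathbf e_1+\mathbf g(x,y)+\dots,\qquad \mathbf g=g\,\mathbf e_1,\qquad g(x,y)=-\frac{R}{\sqrt{2x}}\,e^{-y^2/4x}. \tag{1.2}$$

Van Baalen [17] proved (1.2), with several further terms and for any $R$, for time periodic flows in a downstream half-plane. A three-dimensional analogue is in [7]. Periodic motion is only the first step towards turbulence, so the question behind these results is whether (1.2) describes the far wake of more complicated flows.

There are arguments on both sides. In the linearized equations every single frequency is eventually damped. However, the Reynolds number of the wake, its width times its velocity deficit, stays of order $R$ at all distances. Experiments show a band of amplified frequencies that moves down as $x$ grows [4], far-wake waves at difference frequencies [18], and turbulent wakes that remember their generator [19].

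We show that universality fails already with two frequencies. For large $R$ there are quasi-periodic solutions with

$$\mathbf u(t,x,y)=\mathbf e_1+\mathbf g(x,y)+u^*(x,x-t,y)+\dots, \tag{1.3}$$

where the oscillating field $u^*$ has exactly the decay rate of $\mathbf g$. To our knowledge these are the first such solutions.

The mechanism is an infinite inverse cascade. A wave of frequency $k$ is amplified by a factor of about $e^{\Gamma R}$ at distance $x\sim k^{-2}$, and then dies. If its amplitude is slowly modulated, its Reynolds stress leaves behind a longer wave. That wave is amplified in turn, and so on.

Transient growth with nonlinear feedback is a well-known picture of subcritical transition [15]. Coiculescu and Palasek [5] used nested modulations, each generating the next lower frequency, to prove non-uniqueness from critical data; see [11] for dimension two. We borrow that idea. Their waves are of large amplitude and are placed in the initial data. Ours are small, draw their energy from the wake, and spread to ever larger scales. Self-similar flows are studied in connection with non-uniqueness in [1, 3].

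Two facts have to be established: the long wave left behind really excites the instability, and the feedback coefficient does not vanish. We obtain both from explicit monotone quantities. The first is Arnold's quadratic form [2], which was applied to a viscous vortex in [8].

We do not prove that these wakes are stable, or that they arise spontaneously behind a body at rest. Their relative amplitude is exponentially small in $R$.

### 1.1 Reformulation of the problem

As in [17], the downstream coordinate serves as a time. Write $\mathbf u-\mathbf e_1-\mathbf g=\sum_k e^{ik(x-t)}u_k(x,y)$ and keep $\partial_xu_k$ only in the transport term. After renaming the variables, one finds for $u(t,x,y)=\sum_k u_k(t,y)e^{ikx}$ the equation

$$u(t)=-\int_0^t e^{(t-s)\Delta}\,\mathbb P\operatorname{div}\big(2\,\mathbf g\odot u+u\otimes u\big)(s)\,ds. \tag{1.4}$$

Here $\mathbb P$ is the Leray projector, $\odot$ is the symmetrized tensor product, and $\mathbf g=\mathbf g(t,y)$. Equation (1.4) says that $\mathbf g+u$ solves the unforced Navier–Stokes equations in the plane with initial velocity $-\sqrt{2\pi}R\,\delta(y)\mathbf e_1$. We solve (1.4) first and restore the neglected terms afterwards.

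### 1.2 Definitions

Superscripts denote components. All vector fields are *symmetric*: $u^1$ is even in $y$ and $u^2$ is odd. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R,dy)$, and set

$$\|\cdot\|=\|\cdot\|_2,\qquad \|u\|_{\mathcal A}=\sum_k\|u_k\|.$$

Note that $\|\mathbf g(t)\|$ is a constant times $Rt^{-1/4}$.

A group $\mathbb F\subset\mathbb R$ is *admissible* if $\mathbb F=\mathbb Z+\tau\mathbb Z$ with $\tau$ a real quadratic irrational, or $\mathbb F=\mathbb Z[\frac12]$. In the first case, a function of time with frequencies in $\mathbb F$ has the form $\Theta(t,\tau t)$ with $\Theta$ continuous on the two-torus. In the second case it is limit periodic.

Let $U(y)=e^{-y^2/2}$. For $\alpha>0$, let $\gamma(\alpha)$ be the largest $|\operatorname{Im}\lambda|$ for which Rayleigh's equation

$$(U-\lambda)(\phi''-\alpha^2\phi)=U''\phi$$

has a nonzero odd solution in $H^2$, and let $\gamma(\alpha)=0$ if there is none. Put

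$$\Phi(\alpha)=\int_0^\alpha\gamma,\qquad \Gamma=\Phi(\infty),\qquad G=e^{\Gamma R}.$$

Lemma 3.1 shows that $0<\Gamma<\infty$.

Finally, let

$$\mathbf E=\tfrac1{2\pi}e^{x/2}K_0(r/2)\,\mathbf e_1-\tfrac1{2\pi}\nabla\big(\ln r+e^{x/2}K_0(r/2)\big)$$

be Oseen's fundamental solution, with $K_0$ the modified Bessel function. A stationary solution $\mathbf u_s$ of (1.1) is *physically reasonable* if $\mathbf u_s-\mathbf e_1=O(r^{-1/4-\epsilon})$ for some $\epsilon>0$. By Smith's theorem ([13], [6, Chapter XII]), a symmetric one satisfies

$$\mathbf u_s=\mathbf e_1-\sqrt{2\pi}R\,\mathbf E+O(r^{-7/8}) \tag{1.5}$$

for some $R$. For a no-slip obstacle, $\sqrt{2\pi}R$ is the drag.

### 1.3 Main results

**Theorem 1.1.** *Let $\mathbb F$ be admissible and $\epsilon>0$. The following holds for all sufficiently large $R$.*

*(i) There are $\rho>1$ and a solution $u^*$ of (1.4), with frequencies in $\mathbb F$, such that*

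$$u^*(t,x,y)=\rho\,u^*(\rho^2t,\rho x,\rho y),$$

$$\inf_{t>0}t^{1/4}\|u^*(t)-u_0^*(t)\|_{\mathcal A}>0,\qquad \sup_{t>0}t^{1/4}\|u^*(t)\|_{\mathcal A}\le e^{-(\Gamma-\epsilon)R}.$$

*Its mean $u_0^*$ does not solve the heat equation. In particular, $\mathbf g+u_0^*$ is not a multiple of $\mathbf g$.*

*(ii) Any symmetric solution of (1.4) with $\sup_t t^{1/4}\|u(t)\|_{\mathcal A}\le e^{-(\Gamma+\epsilon)R}$ is zero, whatever its frequencies.*

In the next two statements, $\mathbb F$, $R$ and $u^*$ are as in Theorem 1.1.

**Theorem 1.2.** *Outside a sufficiently large disc there is a smooth solution of (1.1), with time frequencies in $\mathbb F$, which tends to $\mathbf e_1$ at infinity uniformly in time and satisfies*

$$\lim_{x\to\infty}x^{1/4}\sup_t\big\|\mathbf u(t,x,\cdot)-\mathbf e_1-\mathbf g(x,\cdot)-u^*(x,x-t,\cdot)\big\|=0. \tag{1.6}$$

Restricting this solution to a half-plane shows that the asymptotics of [17] cannot be extended to quasi-periodic boundary data.

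**Theorem 1.3.** *Let $\mathbf u_s$ be any symmetric stationary solution in an exterior domain satisfying (1.5). For every $j\in\mathbb N$ and $\epsilon'>0$ there is a smooth force $\mathbf f$ with the following properties.*

1. *It has time frequencies in $\mathbb F$, is supported in a fixed compact subset of the domain, and $\|\mathbf f\|_{C^j}<\epsilon'$.*
2. *Equations (1.1) with this force have a smooth solution, with time frequencies in $\mathbb F$, which equals $\mathbf u_s$ near the obstacle and satisfies (1.6).*

Theorem 1.3 takes $\mathbf u_s$ as given, and the support of $\mathbf f$ grows as $\epsilon'\to0$. Theorem 1.2 is unconditional.

### 1.4 Structure of the paper

Section 2 contains the integral formulation and the basic identities. Section 3 estimates the gain and the feedback. Theorem 1.1 is proved in Section 4, and Theorems 1.2 and 1.3 in Section 5. An elementary inequality and the kernel estimates are left to two appendices.

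## 2 Integral formulation

In Sections 2–4, $C$ and $c$ are positive constants independent of $R$. We write $A\lesssim B$ if $A\le e^{o(R)}B$ as $R\to\infty$, uniformly in all other variables. In particular, $\lesssim$ absorbs powers of $R$.

On the mode $e^{ikx}$ we have $\nabla=(ik,\partial_y)$, and $\eta$ denotes the Fourier variable of $y$. The equation linearized at $\mathbf g$ is

$$\partial_tu=\Delta u+\mathbb P\mathcal Pu,\qquad \mathcal Pu=-ikg\,u-(\partial_yg)\,u^2\,\mathbf e_1.$$

A symmetric divergence-free field satisfies $|u^2|\le|k||y|^{1/2}\|u\|$. With $\|f\|_{1,t}=\|(1+|y|/\sqrt t)f\|_1$, this gives

$$\|\mathcal Pu\|\le CR|k|t^{-1/2}\|u\|,\qquad \|\mathcal Pu\|_{1,t}\le CR|k|t^{-1/4}\|u\|. \tag{2.1}$$

Let $S_k(t,s)$ be the propagator, and put

$$\mathcal B(u,\tilde u)_k(t)=-\int_0^tS_k(t,s)\,\mathbb P\operatorname{div}(u\odot\tilde u)_k(s)\,ds.$$

By (2.1) and Gronwall's lemma, applied to each mode, (1.4) is equivalent to $u=\mathcal B(u,u)$ for fields of size $O(t^{-1/4})$.

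For $k>0$ we use the similarity variables

$$\ell=\sqrt{2t},\qquad \alpha=k\ell,\qquad u=\ell^{-1}v(\alpha,y/\ell).$$

Write $v=(\phi',-i\alpha\phi)$, $\omega=\phi''-\alpha^2\phi$, $q=\int_{-\infty}^y\omega$ and $z=y^2$. Then $v=\mathbb P(q\mathbf e_1)$, and the linearized equation becomes

$$\alpha\partial_\alpha\omega=(\mathcal L-\alpha^2)\omega+iR\alpha A_\alpha\omega,\qquad \mathcal L=\partial_y^2+y\partial_y+2,\qquad A_\alpha\omega=U\omega-U''\phi. \tag{2.2}$$

Let $Y$ be the space of odd functions in $L^2(e^{z/2}dy)$. On $Y$, the operator $\mathcal L$ is self-adjoint, with eigenvalues $0,-2,-4,\dots$ and kernel spanned by $U'$. Also $\|U''\phi\|_Y\le C\|v\|\le C\|\omega\|_Y$.

Hence the Volterra equation

$$\omega(\alpha)=\frac{U'}{\sqrt{2\pi}}+\int_0^\alpha(\alpha/\sigma)^{\mathcal L}(iRA_\sigma-\sigma)\,\omega(\sigma)\,d\sigma \tag{2.3}$$

defines a solution of (2.2). We call it the *impulse solution* and denote its velocity in the original variables by $w_k(t)$. It has initial value $\mathbb P(\delta(y)\mathbf e_1)$. We set $w_{-k}=\overline{w_k}$.

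For a weight $b$, put $\|\omega\|_b^2=\int b|\omega|^2$ and $\mathcal D_b=-\operatorname{Re}\int b\,\bar\omega\,\mathcal L\omega$. Let

$$\mathcal I=R\alpha\operatorname{Im}(\omega\bar\phi)=-R\,\partial_y\operatorname{Re}\big(v^1\overline{v^2}\big),$$

so that $\int\mathcal I=0$. Solutions of (2.2) in $Y$ satisfy the weighted enstrophy and energy identities

$$\tfrac12\partial_\alpha(\alpha\|\omega\|_b^2)=-\mathcal D_b+(\tfrac12-\alpha^2)\|\omega\|_b^2-\int bU''\mathcal I, \tag{2.4}$$

$$\tfrac12\partial_\alpha(\alpha\|v\|^2)=\|v\|^2-\|\omega\|^2+\int U\mathcal I. \tag{2.5}$$

## 3 Evolution estimates

### 3.1 Preliminaries

Let

$$a=\frac{U(1)-U}{U''}=\frac{e^{(z-1)/2}-1}{z-1}>0,$$

and let $Y_a\supset Y$ be the space of odd functions in $L^2(a\,dy)$. The operators $A_\alpha$ are uniformly bounded on $Y_a$. Arnold's form is

$$H_\alpha(\omega)=\|\omega\|_a^2-\|v\|^2=\int(a\omega+\phi)\,\bar\omega,\qquad H_0(\omega)=\|\omega\|_a^2-\|q\|^2.$$

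Since $(A_\alpha-U(1))\omega=-U''(a\omega+\phi)$, the operator $A_\alpha$ is symmetric for this form. Subtracting (2.5) from (2.4) eliminates $R$:

$$\tfrac12\partial_\alpha(\alpha H)=-\mathcal Q(\omega)-\alpha^2\|\omega\|_a^2+\|q\|^2-\|v\|^2. \tag{3.1}$$

Here, by Lemma A.1,

$$\mathcal Q(\omega):=\mathcal D_a-\tfrac12\|\omega\|_a^2-\|\omega\|^2+\|q\|^2\ \ge\ \tfrac1{30}\int(1+z)|q|^2. \tag{3.2}$$

The instability in the next lemma is of a classical kind (see [10]). We include a proof because we need the additional information.

**Lemma 3.1.** *We have $H_0(U')<0$, and there is $\alpha_0\in(\frac34,\infty)$ with the following properties.*

1. *For $\alpha>\alpha_0$, the form $H_\alpha$ is coercive on $Y_a$, and $\gamma(\alpha)=0$.*
2. *For $0<\alpha<\alpha_0$, the operator $A_\alpha$ has exactly two non-real eigenvalues. They are simple and conjugate, and $H_\alpha$ is coercive on the $H_\alpha$-orthogonal complement of their eigenvectors.*

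*Proof.* Along $\alpha\partial_\alpha\omega=\mathcal L\omega$ we have $\frac12\partial_\alpha(\alpha H_0)=-\mathcal Q$. The stationary solution $U'$ gives $H_0(U')<0$. If $\int y\omega=0$, then $\alpha H_0\to0$ as $\alpha\to\infty$, so $H_0(\omega)\ge0$. By density, $H_0\ge0$ on this hyperplane of $Y_a$.

On $Y_a$, the form $H_\alpha$ is the identity minus a compact form. It is strictly increasing in $\alpha$ and positive for large $\alpha$. So there is $\alpha_0$ such that $H_\alpha$ is coercive for $\alpha>\alpha_0$, and nondegenerate with one negative direction for $0<\alpha<\alpha_0$.

To bound $\alpha_0$, let $\zeta=(z-1)/2$. The partial fraction expansion of $\coth$ gives

$$1/a=\zeta\coth(\zeta/2)-\zeta\ \ge\ 2-\zeta+\zeta^2/6-\zeta^4/360.$$

Take $f=ye^{-3z/10}$, so that $\|f'\|^2=0.9\|f\|^2$. For the probability density proportional to $f^2$, the means of $\zeta$ and $\zeta^2$ are $\frac34$ and $\frac{77}{48}$, and the mean of $\zeta^4$ is below $17$. Hence $\int f^2/a>1.47\|f\|^2$. For $\omega=f/a$ and $\alpha^2\le0.57$ we get

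$$\|v\|^2\ge2\int\omega f-\|f'\|^2-\alpha^2\|f\|^2>\|\omega\|_a^2.$$

Thus $\alpha_0^2\ge0.57>9/16$.

Now let $0<\alpha<\alpha_0$. Pontryagin's theorem [12] states that a bounded self-adjoint operator in a Pontryagin space with one negative square has an eigenvector on which the form is nonpositive. We claim that $A_\alpha$ has no real eigenvalue $\lambda$.

- If $\lambda=U(1)$, the eigenvector lies in the kernel of $H_\alpha$, which is trivial.
- If $\lambda=0$, then $(-\partial_y^2+y^2-1+\alpha^2)\phi=0$, so $\phi=0$.
- Otherwise, $\psi=\phi/(U-\lambda)=\omega/U''$ satisfies $((U-\lambda)^2\psi')'=\alpha^2(U-\lambda)^2\psi$. Near a zero of $U-\lambda$ we have $\psi\in L^2$. This forces $(U-\lambda)^2\psi'$ to vanish there, and then $\psi$ is bounded. Multiplying by $\bar\psi$ and integrating over $y>0$ gives $\psi=0$.

So there is a non-real eigenvalue. Its eigenvector and the conjugate one are both neutral for $H_\alpha$. They span a plane of signature $(1,1)$, because no plane can be neutral. The $H_\alpha$-orthogonal complement of this plane is invariant and $H_\alpha$ is coercive on it. The spectrum there is therefore real. ∎

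### 3.2 The linear terms

Write $\Phi_k(t)=R\,\Phi(|k|\sqrt{2t})$.

**Proposition 3.2.** *In the operator norm of $L^2$,*

$$\|S_k(t,s)\|\lesssim e^{\Phi_k(t)-\Phi_k(s)-k^2(t-s)/2}.$$

*Proof.* We may assume $k>0$. Fix a small $\epsilon>0$ and consider first solutions of (2.2) in $Y$. By (3.1) and (3.2),

$$\tfrac12\alpha\,\partial_\alpha H\le(C-\alpha^2)\|\omega\|_a^2. \tag{3.3}$$

On $[\epsilon,\alpha_0-\epsilon]$ choose eigenvectors $e_\pm$, smooth in $\alpha$, with

$$A_\alpha e_\pm=\lambda_\pm e_\pm,\qquad \operatorname{Re}(i\lambda_\pm)=\pm\gamma,\qquad H(e_+,e_-)=1.$$

Put $c_\pm=H(\omega,e_\mp)$. For an eigenvector $e$ with stream function $\phi_e$, the function $ae+\phi_e=(U(1)-\lambda)\phi_e/(U-\lambda)$ is a Schwartz function. We can therefore move $\mathcal L$ onto it, and obtain

$$\partial_\alpha c_\pm=iR\lambda_\pm c_\pm+O_\epsilon(\|\omega\|_a). \tag{3.4}$$

By Lemma 3.1, the quantity

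$$E=|c_+|^2+|c_-|^2+H-2\operatorname{Re}(c_+\bar c_-)$$

is comparable to $\|\omega\|_a^2$. Since $\lambda_-=\bar\lambda_+$, (3.3) and (3.4) give $\partial_\alpha E\le(2R\gamma+C_\epsilon)E$.

For $|\alpha-\alpha_0|\le\epsilon$, (2.4) and (3.2) bound the growth rate of $\|\omega\|_a$ by $CR$. For $\alpha\ge\alpha_0+\epsilon$, (3.3) gives $\frac12\alpha\partial_\alpha H\le(C_\epsilon-\alpha^2)H$. Altogether, for $\epsilon\le\alpha_1\le\alpha_2$,

$$\|\omega(\alpha_2)\|_a\le C_\epsilon e^{C\epsilon R}\Big(\frac{\alpha_2}{\alpha_1}\Big)^{C_\epsilon}e^{R\Phi(\alpha_2)-R\Phi(\alpha_1)-(\alpha_2^2-\alpha_1^2)/2}\,\|\omega(\alpha_1)\|_a. \tag{3.5}$$

Now take velocity data in $L^2$. By (2.1), the field $\tilde u=e^{k^2t}u$ satisfies

$$\partial_t\|\tilde u\|^2+2\|\partial_y\tilde u\|^2\le CRk\,t^{-1/2}\|\tilde u\|^2.$$

This covers the range $\alpha\le\epsilon$ at the cost $e^{C\epsilon R}$, and any $\alpha$-interval of length $1/R$ at a bounded cost. If $\alpha_1\ge\epsilon$, it also provides a point $\alpha'\in[\alpha_1,\alpha_1+1/R]$ where

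$$\|\omega(\alpha')\|\le C_\epsilon R\,\alpha'\,e^{-(\alpha'^2-\alpha_1^2)/2}\,\|v(\alpha_1)\|.$$

From $\alpha'$ on, write $\omega=\omega_I+\omega_{II}$. Here $\omega_I$ has the data $\omega(\alpha')$ and solves (2.2) with $A_\alpha$ replaced by multiplication by $U$. Then

$$\alpha\|v_I\|\le\|\omega_I\|\le(\alpha/\alpha')^{3/2}e^{-(\alpha^2-\alpha'^2)/2}\|\omega(\alpha')\|.$$

The part $\omega_{II}$ starts from zero. The equation for $\partial_\alpha\omega_{II}$ has the source $-iRU''\phi_I$, whose norm in $Y$ is at most $CR\|v_I\|$. Apply (3.5) in Duhamel's formula, and use half of the Gaussian factor to absorb the algebraic ones. Since $\epsilon$ is arbitrary, the claim follows. ∎

The impulse solution attains this gain.

**Proposition 3.3.** *The impulse solution satisfies $\int_{3/4}^{\alpha_0}\|v\|^2d\alpha\gtrsim G^2$.*

*Proof.* We have

$$\|q\|^2-\|v\|^2=\frac1{2\pi}\int\frac{\alpha^2|\hat q|^2}{\eta^2+\alpha^2}\,d\eta\le\frac\alpha2\|q\|_1^2\le C\alpha\int(1+z)|q|^2.$$

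By (3.1) and (3.2), $\alpha H$ is therefore nonincreasing on $(0,\epsilon]$ for small $\epsilon$. By (2.3) and $H_0(U')<0$, we have $H\le-c$ at $\alpha=c/R$. Hence

$$H\le-c/R\qquad\text{on }[c/R,\epsilon]. \tag{3.6}$$

Also $\|\omega\|_Y\le Ce^{C_1R\alpha}$ for $\alpha\le1$. Choose $\epsilon'>0$, independent of $R$, with $C_1\epsilon'+\Phi(\epsilon')<\Phi(\epsilon)$. Define $c_\pm$ on $[\epsilon',\alpha_0-\epsilon]$ as above.

Suppose that $|c_+|<|c_-|$ throughout $[\epsilon',\epsilon]$. Since $H<0$ there, we have $\|\omega\|_a\le C_\epsilon|c_-|$. Then (3.4) makes $\|\omega(\epsilon)\|_a$ exponentially small in $R$, contradicting (3.6).

So at some point of this interval the solution lies in the cone

$$|c_+|^2\ge|c_-|^2+\max(H,0).$$

In the cone $\|\omega\|_a\le C_\epsilon|c_+|$, so (3.6) gives $|c_+|\ge c_\epsilon R^{-1/2}$ at that point. Moreover, the derivative of the left side is at least $(2R\gamma-C_\epsilon)|c_+|^2$, while that of the right side is at most $C_\epsilon|c_+|^2$. For large $R$ the solution thus stays in the cone. Since $|c_+|\le C_\epsilon\|v\|$, we get

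$$\|v(\alpha)\|\ge c_\epsilon R^{-1/2}e^{R\Phi(\alpha)-R\Phi(\epsilon)}\qquad(\epsilon\le\alpha\le\alpha_0-\epsilon).$$

Integrate over $[\alpha_0-2\epsilon,\alpha_0-\epsilon]$, and recall that $\epsilon$ is arbitrary. ∎

### 3.3 Long waves

Let $V''=U$ with $V(0)=V'(0)=0$. For a tensor $F$ with $F^{11},F^{22}$ even and $F^{12}=F^{21}$ odd, put

$$\mathcal M_s(F)=\int\Big(F^{11}-F^{22}+R\,V'\big(y/\sqrt{2s}\big)F^{12}\Big)\,dy.$$

Estimate (3.9) below says that a stress acting at an early time excites a multiple of the impulse solution. Let $J(t,s)=(t-s)^{-3/4}(1+\ln(t/s))$.

**Lemma 3.4.** *We have*

$$\|S_k(t,s)\mathbb P\operatorname{div}F\|\lesssim J(t,s)\,e^{\Phi_k(t)-\Phi_k(s)-ck^2(t-s)}\|F\|_1. \tag{3.7}$$

*If $|k|\sqrt{2t}\ge1/R$, then*

$$\|(1+|y|/\sqrt t)\,w_k(t)\|\lesssim t^{-1/4}e^{\Phi_k(t)-ck^2t}. \tag{3.8}$$

*If $k\ne0$ and $t\ge2s$, then*

$$\|S_k(t,s)\mathbb P\operatorname{div}F-ik\,\mathcal M_s(F)\,w_k(t)\|\lesssim t^{-3/4}(s/t)^{1/4}e^{\Phi_k(t)-ck^2t}\|F\|_{1,s}. \tag{3.9}$$

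*Proof.* Let $d$ be the heat flow of given data, extended by zero to earlier times. The linearized flow of the same data is

$$d(t)+\int_0^tS_k(t,\sigma)\,\mathbb P\mathcal Pd(\sigma)\,d\sigma. \tag{3.10}$$

Throughout, powers of $|k|\sqrt{t-s}$ are absorbed by decreasing $c$ in the exponential.

*Step 1.* For data $\mathbb Pf$ at time $s$, we have $\|d(\sigma)\|\le C(\sigma-s)^{-1/4}e^{-k^2(\sigma-s)}\|f\|_1$. Proposition 3.2 and the first bound in (2.1) give

$$\|S_k(t,s)\mathbb Pf\|\lesssim(t-s)^{-1/4}e^{\Phi_k(t)-\Phi_k(s)-ck^2(t-s)}\|f\|_1. \tag{3.11}$$

For data $\mathbb P\operatorname{div}F$, insert (3.11) and the second bound in (2.1) into (3.10). This proves (3.7), because

$$\int_s^t(t-\sigma)^{-1/4}\sigma^{-1/4}(\sigma-s)^{-3/4}d\sigma\le C(t-s)^{1/2}J(t,s).$$

*Step 2.* By (2.3), $w_k(s)=\mathbb P(f_s\mathbf e_1)$, where $f_s$ is bounded in $L^1$ and tends to $\delta$ as $s\to0$. So $w_k$ is given by (3.10) with $d=d_0:=e^{\sigma\Delta}\mathbb P(\delta\mathbf e_1)$, and (3.11) yields

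$$\|w_k(t)\|\lesssim t^{-1/4}e^{\Phi_k(t)-ck^2t}.$$

Equation (2.2) gives $\partial_\alpha\|\omega\|_Y\le-\alpha\|\omega\|_Y+CR\|v\|$. Hence the impulse solution satisfies

$$\|\omega(\alpha)\|_Y\lesssim e^{R\Phi(\alpha)-c\alpha^2}. \tag{3.12}$$

The kernel $e^{-\alpha|y|}/2\alpha$ of $(\alpha^2-\partial_y^2)^{-1}$ now gives (3.8).

*Step 3.* We claim that

$$\Big\|S_k(t,s)\mathbb Pf-w_k(t)\int f^1\Big\|\lesssim(t-s)^{-1/4}(s/t)^{1/4}e^{\Phi_k(t)-ck^2(t-s)}\|f\|_{1,s}. \tag{3.13}$$

For $t\le2s$, bound the two terms separately. Otherwise normalize $\|f\|_{1,s}=1$ and use (3.10) with

$$d=1_{\sigma>s}\,e^{(\sigma-s)\Delta}\mathbb Pf-d_0\int f^1.$$

Since $|\hat f(\eta)-\mathbf e_1\int f^1|\le\sqrt s|\eta|$, we have $\|d(\sigma)\|\le Cs^{1/2}\sigma^{-3/4}e^{-ck^2\sigma}$ for $\sigma\ge2s$. Apart from the exponential factors, the integral in (3.10) is therefore $\lesssim|k|s^{1/4}$. This proves (3.13).

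*Step 4.* Normalize $\|F\|_{1,s}=1$ and write

$$\mathbb P\operatorname{div}F=ik\,\mathbb P\big(F^{11}-F^{22},\,F^{12}\big)+\mathbb P\big(\partial_yF^{12}\,\mathbf e_1\big).$$

By (3.13), the first part accounts for the first two terms of $\mathcal M_s$.

For the second part, $|\hat F^{12}|\le\min(1,\sqrt s|\eta|)$, so its heat flow satisfies

$$\|d(\sigma)\|\le C(\sigma-s)^{-3/4}(s/\sigma)^{1/2}e^{-k^2(\sigma-s)}.$$

Apply (3.13) to $\mathcal Pd(\sigma)$ in (3.10), and note that $\int(\mathcal Pd)^1dy=-2ik\int g\,d^1dy$. Apart from the exponential factors, the errors are $\|d(t)\|$ and

$$|k|\,t^{-1/4}\int_s^t(t-\sigma)^{-1/4}\|d(\sigma)\|\,d\sigma\le C|k|\,t^{-1/2}s^{1/4}.$$

Both are allowed in (3.9). The main term is $-2ik\,w_k(t)\int_s^t\!\int g\,d^1\,dy\,d\sigma$. Extending the time integral to infinity changes it by $O(R\sqrt{s/t})$. By Plancherel's formula,

$$2\int_s^\infty\!\!\int g\,d^1\,dy\,d\sigma=\frac1{2\pi}\int\hat g(s,\eta)\,\frac{i\hat F^{12}}{\eta}\,\frac{2\eta^4}{(\eta^2+k^2)(2\eta^2+k^2)}\,d\eta.$$

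Replacing the last fraction by $1$ costs $O(R|k|\sqrt s)$. The result is

$$\int\Big(\int_0^yg(s)\Big)F^{12}\,dy=-R\int V'\big(y/\sqrt{2s}\big)F^{12}\,dy,$$

which proves (3.9). ∎

### 3.4 The feedback coefficient

Let $W_k(t)=w_k(t)$ if $|k|\sqrt{2t}\ge1/R$, and $W_k(t)=0$ otherwise.

**Proposition 3.5.** *There is a real number $\Sigma\gtrsim G^2$ such that, for $0<k\le k'$,*

$$\Big|\,k\int_0^\infty\mathcal M_s(W_{k'}\odot W_{-k})\,ds+\Sigma\,\Big|\lesssim G^2\ln(k'/k).$$

*Proof.* For $k'=k$, the first term equals $\int_{1/R}^\infty\mathsf m\,d\alpha=:-\Sigma$, where

$$\mathsf m=\|v^1\|^2-\|v^2\|^2+\int V\mathcal I.$$

Define the weight $b$ by $bU''=V+\frac23U-V(1)-\frac23U(1)$. By (2.4) and (2.5),

$$-\mathsf m=\partial_\alpha\Big(\tfrac\alpha2\|\omega\|_b^2+\tfrac\alpha3\|v\|^2\Big)+\Big[\mathcal D_b+(\alpha^2-\tfrac12)\|\omega\|_b^2\Big]+\Big[\tfrac23\|\omega\|^2-\tfrac53\|v\|^2+2\|v^2\|^2\Big]. \tag{3.14}$$

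We show that both brackets are nonnegative for $\alpha\ge\frac34$.

In terms of $\hat\omega$ and $p=\eta^2+\alpha^2$, the second bracket has the symbol

$$\frac23-\frac5{3p}+\frac{2\alpha^2}{p^2}\ \ge\ \frac23-\frac{25}{72\alpha^2}\ \ge\ \frac4{81}.$$

For the first bracket, write $b=e^{z/2}\beta(z)$. Then $\beta(z)=\int_0^1h(1-s+sz)\,ds$, where $h=\partial_z(V+\frac23U)$. With $T=\sum_{n\ge2}z^n/(2n+1)!!$, one computes

$$h=\tfrac12e^{-z/2}\Big(\frac{1+z}3+T\Big)>0,\qquad \frac{\sqrt z\,h_z}{h}=\frac{z/3-T}{2\sqrt z\,\big((1+z)/3+T\big)}.$$

The last expression has modulus at most $\frac14$. This is clear for $z\ge4$. For $z\le4$, comparison with a geometric series gives $T\le\frac{28}{45}z$, so the modulus is at most $\sqrt z/(2+2z)\le\frac14$. Since $1-s+sz\ge sz$, it follows that $\sqrt z\,|\beta_z|\le\beta/4$.

Put $f=\sqrt b\,\omega$. Integration by parts gives

$$\mathcal D_b=\int|f'|^2+\Big(\frac z4-\frac32-\frac{z\beta_z^2}{\beta^2}\Big)|f|^2\ \ge\ -\frac1{16}\|\omega\|_b^2,$$

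because $-\partial_y^2+y^2/4\ge\frac32$ on odd functions. So the first bracket is nonnegative for $\alpha^2\ge\frac9{16}$.

Integrate (3.14) over $\alpha\ge\frac34$. Since $\|\omega\|\ge\alpha\|v\|$, the brackets contribute $\gtrsim G^2$ by Proposition 3.3. By (3.12), the boundary term and the integral of $\mathsf m$ over $\alpha\le\frac34$ are $\lesssim e^{2R\Phi(3/4)}$. This is exponentially smaller than $G^2$, because $\alpha_0>\frac34$. Hence $\Sigma\gtrsim G^2$.

It remains to vary $k'$. Since $\mathcal L\le0$ is self-adjoint, the $L^2$ maximal regularity estimate in the variable $\ln\alpha$ applies to (2.3). With (3.12) it gives

$$\int_0^\infty\|\alpha\partial_\alpha\omega\|_Y^2\,\frac{d\alpha}\alpha\le\int_0^\infty\|(iR\alpha A_\alpha-\alpha^2)\omega\|_Y^2\,\frac{d\alpha}\alpha\lesssim G^2.$$

Consequently

$$\int_{1/R}^\infty\|v(k'\alpha/k)-v(\alpha)\|^2\,\frac{d\alpha}\alpha\lesssim G^2\ln^2(k'/k).$$

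The Cauchy–Schwarz inequality and (3.12) complete the proof. ∎

## 4 Existence and uniqueness results

By (3.7), $\mathcal B$ has norm $\lesssim G$ for the norm $\sup_t t^{1/4}\|u(t)\|_{\mathcal A}$. This proves Theorem 1.1(ii). The rest of the section proves (i).

### 4.1 Frequencies and norms

Since $\Phi(\alpha)>0$ for $\alpha>0$, the number

$$\Gamma_0=\Gamma-\max_{\alpha\ge0}\big(\Phi(10\alpha)-\Phi(\alpha)\big)$$

is positive. Fix $0<\delta<\min(\Gamma_0/15,\epsilon/6)$.

If $\mathbb F=\mathbb Z[\frac12]$, let $\rho_0=2$. Otherwise let $\rho_0>1$ be a unit of norm one with $\rho_0\mathbb F=\mathbb F$, which exists by Pell's equation. Choose a power $\rho$ of $\rho_0$ in $[e^{\delta R},\rho_0e^{\delta R}]$, and put $k_n=\rho^{-n}$ for $n\in\mathbb Z$. For an integer $Q=\rho+O(1)$ we have, in the two cases,

$$Qk_n=k_{n-1}\qquad\text{or}\qquad Qk_n=k_{n-1}+k_{n+1}. \tag{4.1}$$

All frequencies will lie in the subgroup of $\mathbb F$ generated by the $k_n$. On it we define

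$$N(k)=\min\Big\{\sum|d_n|:\ k=\sum d_nk_n,\ d_n\in\mathbb Z\Big\},\qquad I_n=\{k:\ 0.4\,k_n\le|k|\le1.6\,k_n\}.$$

The *defect* of a pair $(k,k')$ is $N(k)+N(k')-N(k+k')\ge0$.

**Lemma 4.1.** *If $|k+k'|<\frac1{10}\min(|k|,|k'|)$, then the defect is at least $2$. It is at least $4$ unless $k$ and $k'$ lie in the same $I_n$.*

*Proof.* Suppose the defect is at most $3$. Let $d,d'$ be minimal representations of $k,k'$. Then the lengths of $d$, $d'$ and $d+d'$ are all within $3$ of the minimum. By (4.1), a digit of modulus larger than $(Q+5)/2$ would allow a saving of more than $3$, so there is none.

Let $n$ be the first index at which $d$ or $d'$ is nonzero. In each of the three representations, the terms after $n$ sum to at most $0.55\,k_n$ in modulus.

If $d_n+d_n'\ne0$, then $|k+k'|\ge0.45\,k_n$, so $|k|,|k'|>4.5\,k_n$. The digits $d_n,d'_n$ then have opposite signs and modulus at least $4$. This makes the defect at least $8$, a contradiction. So $d_n'=-d_n$, and the defect is at least $2|d_n|$. Hence $|d_n|=1$ and $k,k'\in I_n$. ∎

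Call $k$ *active* at time $t$ if $k\in\bigcup_nI_n$ and $|k|\sqrt{2t}\ge1/R$. Put

$$\pi_k(t)=\max\Big(\frac1{1+|k|\sqrt{2t}},\frac1\rho\Big),\qquad \vartheta_k=e^{\Phi_k}\pi_k.$$

Let $\theta_k(t)=\vartheta_k(t)$ if $k$ is active at time $t$, and $\theta_k(t)=\rho^2\vartheta_k(t)$ otherwise.

Let $X$ be the space of real symmetric fields, not necessarily divergence free. Let $Z$ be the space of sequences on $\bigcup_nI_n$ with $m_{-k}=\overline{m_k}$. Their norms are

$$\|u\|_X=\sup_{t>0}\,t^{1/4}\sum_k\rho^{4N(k)}\frac{\|u_k(t)\|}{\theta_k(t)},\qquad \|m\|_Z=\sup_n\sum_{k\in I_n}\rho^{4N(k)}|m_k|.$$

Let $X_0$ and $Z_0$ be the closed subspaces in which the quantity under the supremum tends to zero as $t\to\infty$, respectively $n\to+\infty$.

Set $Wm=\sum_km_kW_ke^{ikx}$. By (3.8), $\|Wm\|_X\lesssim\|m\|_Z$.

### 4.2 The nonlinear terms

For $\kappa\in I_{n+1}$, define

$$\mu(m,u)_\kappa=-i\kappa\sum_{\substack{k+k'=\kappa\\ k,k'\in I_n}}m_k\int_0^\infty\mathcal M_s(W_k\odot u_{k'})\,ds.$$

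Put $\mathcal E(m,u)=\mathcal B(Wm,u)-W\mu(m,u)$ and $M=G^2\rho^{-9}$.

**Proposition 4.2.** *The bilinear maps $\mathcal B:X\times X\to X$ and $\mu:Z\times X\to Z$ have norm $\lesssim M$. The map $\mathcal E:Z\times X\to X$ has norm $\lesssim M\rho^{-1/2}$.*

*Proof.* The exponential in (3.7) is at most $C\vartheta_k(t)/\vartheta_k(s)$. So any family of pairs $(k,k')$, with $\kappa=k+k'$, contributes to the norm of $\mathcal B$ at time $t$ an amount

$$\lesssim t^{1/4}\int_0^tJ(t,s)\,s^{-1/2}\sup\mathfrak m\;ds,\qquad \mathfrak m=\rho^{-4\,\mathrm{defect}}\,\frac{\theta_k(s)\theta_{k'}(s)}{\vartheta_\kappa(s)}\,\frac{\vartheta_\kappa(t)}{\theta_\kappa(t)}. \tag{4.2}$$

We divide the pairs into four families. In the last three, $|\kappa|<\frac1{10}\min(|k|,|k'|)$, so Lemma 4.1 applies.

1. $|\kappa|\ge\frac1{10}\min(|k|,|k'|)$. Then $\mathfrak m\le\rho^5G^2e^{-\Gamma_0R}\le M/\rho$.
2. $k,k'$ are not in the same $I_n$. Then $\mathfrak m\le\rho^{-16}\rho^5G^2\le M/\rho$.
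3. $k,k'\in I_n$, and $\kappa$ is not active at time $t$. On $I_n$ we have $\theta_k\le CG\pi_k$, and $\pi_\kappa\ge\pi_k$. So $\mathfrak m\le C\rho^{-10}G^2=CM/\rho$.
4. $k,k'\in I_n$, and $\kappa\in I_j$ is active at time $t$. Then $j>n$.

In the fourth family,

$$|k|\sqrt{2s}\ge\frac{\rho^{\,j-n}}{4R}\sqrt{s/t}. \tag{4.3}$$

Distinguishing whether $|k|\sqrt{2s}\le\rho$ or not, we find

$$\mathfrak m\le CM\rho\,\frac{\pi_k\pi_{k'}}{\pi_\kappa}(s)\le CM\rho\,\big(1+|k|\sqrt{2s}\big)^{-2}+CM.$$

By (4.3), the expression (4.2) is $\lesssim M$. This proves the bound on $\mathcal B$.

The pairs in $\mu$ have defect at least $2$. By (3.8), the norm of $\mu$ is therefore

$$\lesssim\rho^{-8}G^2\,k_{n+1}\int_0^\infty s^{-1/2}e^{-ck_n^2s}\,ds\le CM.$$

For $\mathcal E$ only the fourth family remains to be considered. Here (3.8) supplies the factor $e^{-ck^2s}$, so $\mathfrak m$ can be replaced by $M\rho\,e^{-ck^2s}$. By (4.3), the pairs with $j\ge n+2$ contribute $\lesssim M/\rho$.

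The pairs with $j=n+1$ are exactly those that occur in $W\mu$ at time $t$. In both $\mathcal B$ and $\mu$, the times $s\ge t/2$ carry a factor $e^{-c\rho^2/R^2}$ and are negligible. For $s\le t/2$, (3.9) bounds the difference by

$$M\rho\,t^{-1/2}\int_0^{t/2}s^{-1/2}(s/t)^{1/4}e^{-c\rho^2s/(R^2t)}\,ds\lesssim M\rho^{-1/2}.\qquad∎$$

### 4.3 The cascade

Put $\nu=\rho^{1/10}$ and $m_*=\nu\rho^{-4}/M$. Let $m^0\in Z$ equal $m_*$ at the frequencies $\pm k_n$ and zero elsewhere. Then $\|m^0\|_Z=2\nu/M$.

**Proposition 4.3.** *For $\|f\|_X\le\nu^{-2}/M$, the equation $u=\mathcal B(u,u)+f$ has a solution $u[f]\in X$ that is Lipschitz in $f$. If $f\in X_0$, then $u[f]-u[0]\in X_0$. The field $u^*=u[0]$ has the scaling invariance of Theorem 1.1, and*

$$t^{1/4}\|u^*(t)-Wm^0(t)\|_{\mathcal A}\lesssim\nu^{-2}m_*G. \tag{4.4}$$

*Proof.* Let $P\subset Z$ consist of the sequences supported on the sidebands $\pm(k_n+\kappa)$, with $0<\kappa\in I_{n+1}$. For $p\in P$ put

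$$\mathcal Tp=\mu(m^0,Wp)+\mu(p,Wm^0).$$

For $0<\kappa\in I_{n+1}$ this reads

$$(\mathcal Tp)_\kappa=-2i\kappa\,m_*\,p_{k_n+\kappa}\int_0^\infty\mathcal M_s(W_{k_n+\kappa}\odot W_{-k_n})\,ds.$$

By Proposition 3.5, the coefficient of $p_{k_n+\kappa}$ has modulus $\gtrsim m_*G^2/\rho=\nu\rho^4$. Since $N(k_n+\kappa)\le N(\kappa)+1$, there is a right inverse $\mathcal T^{-1}:Z\to P$ of norm $\lesssim1/\nu$.

We look for $u=Wm+r$ with $m=m^0+p$. Since $\mu(m^0,Wm^0)=0$, it suffices to solve

$$\begin{aligned}p&=\mathcal T^{-1}\big[m^0+p-\mu(p,Wp)-2\mu(m,r)\big],\\ r&=\mathcal E(m,Wm+2r)+\mathcal B(r,r)+f.\end{aligned} \tag{4.5}$$

Indeed, the first equation gives $m=\mu(m,Wm+2r)$.

Consider the set where $M\|p\|_Z\le\nu^{1/4}$ and $M\|r\|_X\le\nu^{-1}$. By Proposition 4.2, the two right sides have norms $\lesssim1/M$ and $\lesssim\nu^{-2}/M$ on this set. Their Lipschitz constants with respect to $(p,r)$ are $\lesssim(\nu^{-3/4},1)$ and $\lesssim(\nu^{-4},\nu^{-1})$. Since $\nu$ is exponentially large in $R$, (4.5) defines a contraction of the set for the norm $\|p\|_Z+\nu\|r\|_X$.

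The scaling acts isometrically on $X$, and on $Z$ by a shift. It commutes with (4.5) when $f=0$, so the fixed point is invariant.

For fixed $R$, the weights $\theta_k$ are bounded above and below. By dominated convergence, $W$ maps $Z_0$ to $X_0$, and each bilinear map has its value in $X_0$ or $Z_0$ whenever one argument lies in $X_0$ or $Z_0$. So for $f\in X_0$, the iteration started at the fixed point for $f=0$ moves only by elements of $Z_0\times X_0$.

Finally, consider $t^{1/4}\|Wp+r\|_{\mathcal A}$. The modes with $N\ge2$ contribute $\lesssim\rho^{-6}G\nu^{1/4}/M$. The other modes occur only in $r$. Those with $N=1$ contribute $\lesssim\rho^{-4}G/(\nu M)$, and the zero mode contributes at most $\rho^2/(\nu M)$. This gives (4.4). ∎

*Proof of Theorem 1.1(i).* We have $m_*G=\nu\rho^5/G$. By (3.8) and (4.4), for large $R$,

$$t^{1/4}\|u^*(t)\|_{\mathcal A}\le\rho^6/G\le e^{-(\Gamma-\epsilon)R}.$$

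By (1.4), $u^*$ is continuous in $\mathcal A$ for $t>0$.

For the impulse solution, (2.5) gives

$$\partial_\alpha\big(\|v\|^2/\alpha\big)\le2R\alpha^{-2}\big\|\operatorname{Re}\big(v^1\overline{v^2}\big)\big\|_1.$$

Since $\|v(1/R)\|\le C$, Proposition 3.3 provides $\alpha\in[1/R,\alpha_0]$ at which the last norm is $\gtrsim G^2$.

Consider the time $t=\alpha^2/2$. The waves $W_{k_n}$ vanish for $n>0$, and are negligible for $n<0$ by (3.8). By (4.4), the zero mode of $u^{*1}u^{*2}$ therefore equals $2m_*^2\operatorname{Re}\big(w_1^1\overline{w_1^2}\big)$ up to a relative error $\lesssim\nu^{-2}$ in $L^1$. So it is not zero. Since

$$(\partial_t-\partial_y^2)u_0^*=-\partial_y(u^{*1}u^{*2})_0\,\mathbf e_1,$$

the mean $u_0^*$ does not solve the heat equation.

Suppose $u^*(t_0)$ were independent of $x$ for some $t_0>0$. Solutions continuous in $\mathcal A$ are unique forward in time, so $u^*$ would be a shear flow solving the heat equation for $t\ge t_0$. By scaling this would hold for all $t$, a contradiction. Hence $t^{1/4}\|u^*-u_0^*\|_{\mathcal A}$ is positive. It is also continuous and periodic in $\ln t$, so its infimum is positive. ∎

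## 5 Back to the exterior problem

We prove Theorems 1.2 and 1.3 together. From now on $R$ is fixed, and constants may depend on it.

For Theorem 1.2, put $\iota=1$ and $\mathbf v_s=-\sqrt{2\pi}R\,\mathbf E$. For Theorem 1.3, put $\iota=0$ and $\mathbf v_s=\mathbf u_s-\mathbf e_1$. Let $L$ be a large even power of $\rho$, let $\langle x\rangle=\sqrt L+|x|$, and define

$$D=[-L,L]^2,\qquad \Omega_+=\{x>L\},\qquad \Omega_-=\{x\le L\}\setminus D,$$

$$D_0=\{\sqrt L<x<L,\ |y|<L/2\}.$$

By (1.5) and the asymptotics of the Bessel function,

$$\|(\mathbf v_s-\mathbf g)(x)\|\le Cx^{-3/8}\quad(x>L),\qquad \|1_{\Omega_-}\mathbf v_s(x)\|\le C(L+|x|)^{-3/8}. \tag{5.1}$$

We look for a divergence-free field $\mathbf v=\sum_ke^{ik(x-t)}\mathbf v_k(x,y)$ on the whole plane such that

$$(\partial_t+\partial_x-\Delta)\mathbf v+\nabla p=-\operatorname{div}\mathbf F. \tag{5.2}$$

Then $\mathbf e_1+\mathbf v_s+\mathbf v$ solves the Navier–Stokes equations outside $D$, provided that there

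$$\mathbf F=\mathcal N(\mathbf v):=\iota\,\mathbf v_s\otimes\mathbf v_s+2\,\mathbf v_s\odot\mathbf v+\mathbf v\otimes\mathbf v.$$

Inside $D$ we are free to choose $\mathbf F$.

Equation (5.2) is solved mode by mode by a convolution $\mathbf v=\mathcal K*\mathbf F$. We compare it with the operator in (1.4), with $x$ as time:

$$\mathcal K^0*\mathbf F(x)=-\int_{-\infty}^xe^{(x-s)\Delta}\,\mathbb P\operatorname{div}\mathbf F(s)\,ds.$$

Both kernels are estimated in Lemma B.1. Sizes at fixed $x$ are measured by $\sum_k\rho^{4N(k)}\|\mathbf v_k(x)\|$ for fields, and by the same sum with $L^1$ norms for tensors. The norm of $X$ is equivalent to the supremum of $x^{1/4}$ times this size.

### 5.1 The fixed point

The unknowns are a field $e$ on $\Omega_+$, of size at most $\epsilon_1x^{-1/4}$, and a field $\mathbf v^-$ on $\Omega_-$, of size at most $\langle x\rangle^{-1/3}$. Both are extended by zero. For small $\epsilon_1$, put

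$$u=u[e+2\mathcal B(\mathbf g,e)],\qquad F(u)=1_{x>0}\,(2\,\mathbf g\odot u+u\otimes u).$$

Then $u=\mathcal K^0*F(u)+e$ and $\|u-u^*\|_X\le C\epsilon_1$. Let $\Pi$ retain the modes with $|k|\le1$, and set

$$\mathbf F=1_{\Omega_+}\mathcal N(u)+1_{\Omega_-}\mathcal N(\mathbf v^-)+1_{D_0}\Pi F(u).$$

We solve

$$e=1_{\Omega_+}\big(\mathcal K*\mathbf F-\mathcal K^0*F(u)\big),\qquad \mathbf v^-=1_{\Omega_-}\,\mathcal K*\mathbf F. \tag{5.3}$$

Once (5.3) holds, $\mathbf v=\mathcal K*\mathbf F$ equals $u$ on $\Omega_+$ and $\mathbf v^-$ on $\Omega_-$. So $\mathbf F=\mathcal N(\mathbf v)$ outside $D$, as required.

The tensor $\mathbf F$ has size $O(\langle x\rangle^{-1/2})$. We use Lemma B.1 and the inequality

$$\int|x-s|^{-a}\langle s\rangle^{-b}\,ds\le C\langle x\rangle^{1-a-b}\qquad(a,b<1<a+b).$$

The right sides of (5.3) consist of the following terms, with constants independent of $L$.

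1. The term $(\mathcal K-\mathcal K^0)*\mathbf F$ is $O(\langle x\rangle^{-3/8})$.
2. The part of $\mathbf F$ in $\Omega_-$ is $O(\langle x\rangle^{-2/3})$. Its image under $\mathcal K^0$ is $O(\langle x\rangle^{-5/12})$.
3. On $\Omega_-$, the image under $\mathcal K^0$ of the part in $\Omega_+$ vanishes. That of the part in $D_0$ is confined to $0<x\le L$, $|y|>L$. By the bound on $y\mathcal K^0$, it is $O(L^{-3/4})$.
4. On $\Omega_+$ we have $\mathcal N(u)-F(u)=\iota\,\mathbf g\otimes\mathbf g+O(x^{-5/8})$ by (5.1). Since $\mathcal K^0$ annihilates the first term, the image is $O(x^{-3/8})$.
5. The parts of $F(u)$ discarded because $s<\sqrt L$ or $|k|>1$ contribute $O(x^{-3/8})$ on $\Omega_+$.
6. The last term comes from the part of $F(u)$ discarded because $s<L$ and $|y|\ge L/2$.

In the norms of the unknowns, terms 1–5 and their Lipschitz constants tend to zero as $L\to\infty$.

For term 6, write

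$$F(u)=F(u^*)+2(\mathbf g+u^*)\odot(u-u^*)+(u-u^*)\otimes(u-u^*).$$

Let $s^{-1/4}\Theta(s,y_0)$ be the sum of the sizes of $\mathbf g(s)$ and $u^*(s)$ on $|y|\ge y_0$. The function $\Theta$ is bounded. By scaling, for each $\sigma>0$,

$$\Theta(L\sigma,L/2)=\Theta(\sigma,\sqrt L/2)\to0\qquad(L\to\infty).$$

By dominated convergence, term 6 has norm $o(1)+C\epsilon_1^2$ and Lipschitz constant $o(1)+C\epsilon_1$.

Thus (5.3) is a contraction if $\epsilon_1$ is small and then $L$ is large. For fixed $L$, all six terms are $o(x^{-1/4})$ as $x\to\infty$. So $e\in X_0$, and Proposition 4.3 gives $u-u^*\in X_0$. Together with (5.1), this is (1.6).

### 5.2 Regularity and localization

Outside $D$, the tensor $\mathbf F$ is quadratic in $\mathbf v$ and $\mathbf v_s$. Inside $D$ it has only frequencies $|k|\le1$. Each application of $\mathcal K$ gains a factor $(1+|k|)^{-1/8}$. By induction and Lemma B.1, for every $j$,

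$$\sum_k(1+|k|)^j\big(\|\mathbf v_k(x)\|+\|\mathbf v_k(x)\|_6\big)\le C_j\langle x\rangle^{-1/4}.$$

So all time derivatives of $\mathbf v$ are $O(\langle x\rangle^{-1/4})$ in $L^6$ on unit discs. Now treat (5.2) and its time derivatives as stationary Stokes systems, and iterate the interior $L^p$ estimates (see [6, 14]). It follows that $\mathbf v$ is smooth outside $D$, and that all its derivatives are $O(\langle x\rangle^{-1/4})$ outside $2D$, uniformly in $L$.

The function $\sum_k|\mathbf v_k|$ is square integrable on vertical strips. Since $\nabla\mathbf v$ is bounded, $\mathbf v\to0$ also as $|y|\to\infty$, uniformly in time. This proves Theorem 1.2.

For Theorem 1.3, note that (5.2) holds in the whole plane. Hence $p$ and the stream function $\psi$ of $\mathbf v$ are single valued. Normalize both to vanish at $(3L,0)$. On $3D\setminus2D$, their gradients and all derivatives of these gradients are $O(L^{-1/8})$. The functions themselves and their time derivatives are $O(L^{7/8})$ there.

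Let $\chi$ be even in $y$, equal to $0$ on $2D$ and to $1$ outside $3D$, with $|\nabla^j\chi|\le C_jL^{-j}$. Take

$$\mathbf u=\mathbf u_s+\nabla^\perp(\chi\psi),$$

and add $\chi p$ to the stationary pressure. The resulting force is supported in the closure of $3D\setminus2D$, and is $O(L^{-1/8})$ in every $C^j$. Taking $L$ large proves Theorem 1.3. ∎

## Appendix A: Positivity of the dissipation

**Lemma A.1.** *Inequality (3.2) holds on the form domain of $\mathcal L$ in $Y$.*

*Proof.* By density we may take $\omega=q'$ to be $U$ times a real odd polynomial. Integration by parts gives

$$\mathcal Q=\int a\,\omega'^2-\big(\tfrac12a''-\tfrac12ya'+2a+1\big)\omega^2+q^2.$$

Let $p_1=1.8y-1/y$ and $p_2=0.85y^2$. Completing two squares, we get

$$\mathcal Q=\int a\,(\omega'+p_1\omega+p_2q)^2+B\,(\omega+0.6\,yq)^2+\tilde B\,q^2,$$

where

$$B=(ap_1)'-ap_1^2+2ap_2-\tfrac12a''+\tfrac12ya'-2a-1,$$

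$$\tilde B=1-\big((ap_2)'-ap_1p_2\big)'-ap_2^2+0.6\,(yB)'-0.36\,y^2B.$$

It suffices to show that $B\ge0$ and $\tilde B\ge(1+z)/30$.

We have $a=\sum a_nz^n$ with $a_n=e^{-1/2}\sum_{j>n}2^{-j}/j!$. Setting coefficients with negative index to zero, the Taylor coefficients of $B$ and $\tilde B$ in $z$ are exactly

$$B_n=(4.6n+3.4)a_n-(n+1)(2n+3)a_{n+1}-1.54\,a_{n-1}-\delta_{n0},$$

$$\tilde B_n=0.85(2n+1)\big(1.8\,a_{n-1}-(2n+3)a_n\big)-0.7225\,a_{n-2}+0.6(2n+1)B_n-0.36\,B_{n-1}+\delta_{n0}.$$

To six decimals, $a_0=0.393469$, $a_1=0.090204$ and $a_2=0.014388$. Hence

$$B_0>0.067,\qquad B_1>-0.029,\qquad \tilde B_0>0.036,\qquad \tilde B_1>0.5.$$

For $n\ge2$, put $j=2n+3$ and $\xi=(2n+2)a_{n+1}/a_n$. Termwise comparison gives $a_{n+1}\le a_n/(2n+4)$, that is, $\xi\le(j-1)/(j+1)$. We also have the recursion

$$a_{n-1}=(2n+3)a_n-(2n+2)a_{n+1}\qquad(n\ge1).$$

It yields

$$\frac{B_n}{a_n}=0.76j-3.5-(0.5j-1.54)\,\xi\ \ge\ 0.26j-0.96-\frac{4.08}{j+1}\ \ge\ 0.35,$$

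$$\begin{aligned}\frac{\tilde B_n}{a_n}&=0.3199j^2-1.8517j+4.7757-(0.3j^2-0.9901j+2.0402)\,\xi\\ &\ge0.0199j^2-0.2616j+0.1553+\frac{6.6606}{j+1}.\end{aligned}$$

The last expression exceeds $0.13$, $0.07$ and $0.24$ for $j=7,9,11$ respectively. Its polynomial part is positive for $j\ge13$. Therefore $\tilde B\ge(1+z)/30$, and

$$B\ge0.067-0.029z+0.005z^2>0.\qquad∎$$

## Appendix B: Kernel estimates

Let $(\xi,\eta)$ be dual to $(x,y)$, and let $\mathsf D$ be the symbol of $-\mathbb P\operatorname{div}$. It is homogeneous of degree one and Lipschitz. The kernels $\mathcal K_k$ and $\mathcal K^0_k$ have the symbols

$$\frac{\mathsf D(k+\xi,\eta)}{P},\quad P=i\xi+(k+\xi)^2+\eta^2,\qquad\text{and}\qquad \frac{\mathsf D(k,\eta)}{P^0},\quad P^0=i\xi+k^2+\eta^2.$$

**Lemma B.1.** *Uniformly in $k$ and $x\ne0$,*

$$\|\mathcal K_k(x)\|\le C(1+|k|)^{-1/8}|x|^{-3/4},\qquad \|\mathcal K_k(x)\|_6\le C|x|^{-11/12},$$

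$$\|(\mathcal K_k-\mathcal K_k^0)(x)\|\le C|x|^{-7/8},\qquad \|\mathcal K_k^0(x)\|\le C|x|^{-3/4},\qquad \|y\mathcal K_k^0(x)\|\le C|x|^{-1/4}.$$

*If $|k|\ge1$, then also $\|\mathcal K_k^0(x)\|\le C|x|^{-7/8}$.*

*Proof.* Hats denote the transform in $y$. Put $\zeta^2=k^2+\eta^2$. Then $\hat{\mathcal K}^0_k=1_{x>0}\,\mathsf D(k,\eta)e^{-\zeta^2x}$. This gives the stated bounds on $\mathcal K^0_k$, and also $\|\mathcal K^0_k(x)\|_6\le C|x|^{-11/12}$. It shows moreover that the part of $\mathcal K_k^0$ with $\zeta\ge1$ is $O(|x|^{-7/8})$ in $L^2$.

We use an elementary fact. Suppose a symbol is $O((\lambda+|\xi-\xi_0|)^{-1})$ and its derivative is $O((\lambda+|\xi-\xi_0|)^{-2})$. Then its inverse transform is $O((\lambda|x|)^{-\theta})$ for each $0<\theta\le1$. This follows by integrating by parts where $|\xi-\xi_0|>1/|x|$.

*The region $\zeta\ge1$.* Put $\lambda^2=\eta^2+|k|\ge1$. Distinguishing whether $|k+\xi|\le|k|/2$ or not, we find $|P|\ge c\,((k+\xi)^2+\lambda^2)$. Hence

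$$|\hat{\mathcal K}_k(x,\eta)|\le C_\theta(\lambda|x|)^{-\theta}.$$

*The region $\zeta\le1$.* Here $|P|\ge c\,(|\xi|+\xi^2+\zeta^2)$. The difference of the two symbols is

$$\frac{\mathsf D(k+\xi,\eta)-\mathsf D(k,\eta)}{P}-\frac{\mathsf D(k,\eta)\,\xi\,(2k+\xi)}{PP^0}.$$

For $|\xi|\le2$ it is bounded, and its $\xi$-derivative is $O(1/(|\xi|+\zeta^2))$. For $|\xi|\ge1$ it satisfies the hypothesis of the elementary fact with $\lambda=1$. A partition of unity gives

$$|(\hat{\mathcal K}_k-\hat{\mathcal K}_k^0)(x,\eta)|\le C_\theta|x|^{-\theta}\ln(2/|\eta|).$$

Now take $L^2(d\eta)$ norms with $\theta=\frac34$ and $\theta=\frac78$, and $L^{6/5}(d\eta)$ norms with $\theta=\frac{11}{12}$. Plancherel's formula and the Hausdorff–Young inequality give the remaining bounds. ∎
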